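\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Og}{\mathcal{O}}
\newcommand{\Kt}{K^{\mathrm{t}}}
\newcommand{\Ks}{K^{\mathrm{sep}}}
\newcommand{\Ka}{K^{\mathrm{alg}}}
\newcommand{\ov}{\overline}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sY}{\mathscr{Y}}
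\newcommand{\sZ}{\mathscr{Z}}

\title{On logarithmic good reduction of elliptic\\ and other fibred surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, in odd residue characteristic, an elliptic surface which is not of abelian type has logarithmic good reduction if and only if it is cohomologically tame. No modification of the surface is needed. The statement is false in residue characteristic $2$. We also give a criterion for surfaces fibred in curves of genus $g$, which is valid exactly in residue characteristic $p>2g+1$.
\end{abstract}
\tableofcontents

\section{Introduction}

Fix a complete discrete valuation ring $\Og_K$ with fraction field $K$, uniformiser $\pi$, and algebraically closed residue field $\kappa$ of characteristic $p>0$. Let $\Kt\subseteq\Ks\subseteq\Ka$ be the tame, separable and algebraic closures of $K$, put $P:=\Gal(\Ks/\Kt)$, and write $\ov Y$ for the base change of a $K$-scheme $Y$ to $\Ka$. A Galois module is \emph{tame} if $P$ acts trivially on it, and a closed point is \emph{tame} if its residue field embeds into $\Kt$.

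A smooth projective variety $Y$ over $K$ is \emph{cohomologically tame} if all $H^i(\ov Y,\Q_\ell)$ are tame, for some prime $\ell\neq p$. It has \emph{logarithmic good reduction} if it has a proper model which is log smooth over $\Og_K$ for the log structures given by the special fibres. We call such a model \emph{good} if, moreover, it is projective and regular and its reduced special fibre has strict normal crossings. Logarithmic good reduction implies cohomological tameness \cite{Nak}. We study the converse for the following surfaces.

\begin{definition}
A \emph{fibred surface} of genus $g\geq1$ over $K$ is a morphism $f\colon X\to C$ from a surface onto a curve, both smooth, projective and geometrically integral, whose generic fibre is a smooth geometrically connected curve of genus $g$. It is an \emph{elliptic surface} if $g=1$ and $f$ has a section. An elliptic surface is \emph{of abelian type} if $C$ has genus one and the minimal model of $f$ is smooth over $C$.
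\end{definition}

We do not require $f$ to be minimal. An elliptic surface is of abelian type exactly when $\ov X$ is birational to an abelian or a bielliptic surface. The main theorem is the following.

\begin{theorem}\label{main}
Suppose that $p$ is odd, and let $f\colon X\to C$ be an elliptic surface over $K$ which is not of abelian type. Then the following are equivalent:\\
(i) $X$ has a good model;\\
(ii) some smooth projective modification of $X$ has logarithmic good reduction;\\
(iii) $X$ is cohomologically tame.
\end{theorem}

For $p\geq5$ this is part of a statement which also covers surfaces of abelian type, fibrations without a section, and fibres of any genus.

\begin{theorem}\label{general}
Let $f\colon X\to C$ be a fibred surface of genus $g$ over $K$, with $p>2g+1$. If $g=1$, assume that the generic fibre carries a divisor of degree prime to $p$. Then each of (i) and (ii) is equivalent to\\
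(iii$'$) $C$ has logarithmic good reduction, and $H^2(\ov X,\Z_\ell)$ is tame for all $\ell\neq p$.\\
If $g\geq2$ or $f$ has a section, the second half of (iii$'$) may be replaced by tameness of $H^2(\ov X,\Q_\ell)$ for one $\ell\ne p$. The model in (i) can be chosen so that $f$ extends to a morphism to a good model of $C$.
\end{theorem}

The condition on $C$ follows from the cohomological one unless $C$ is a curve of genus one without tame points. Mitsui and Smeets \cite{MS} determine which of those curves have logarithmic good reduction. The restrictions on $p$ in both theorems are optimal:

\begin{theorem}\label{counter}
In each of the following cases there is a fibred surface $f\colon X\to C$ with a section such that $\Gal(\Ks/K)$ acts trivially on $H^*(\ov X,\Q_\ell)$ for all $\ell\neq p$, but (ii) fails.\\
(a) $p=2$, $K=\kappa((\pi))$, and $X\to\Ps^1_K$ is the minimal elliptic surface
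\begin{equation}\label{example}
y^2+\pi xy=x^3+(t+\pi^{-1}t^2)x^2+t^{16}x.
\end{equation}
(b) $K$ and $g\geq1$ are arbitrary with $p\leq2g+1$, the fibration is smooth of genus $g$, and $C$ is an elliptic curve with good reduction.
\end{theorem}

Part (b) with $g=1$ shows that abelian type has to be excluded from Theorem \ref{main} when $p=3$. We do not decide whether there are counterexamples not of abelian type in mixed characteristic $(0,2)$.

The closest earlier result is the main theorem of Overkamp and Smeets \cite[Theorems 1.2 and 5.2]{OS}. For minimal elliptic surfaces and $p\geq5$, they deduce (ii) from a numerical condition on $C$ together with one of two hypotheses: tameness of a blow-up of $X$ in which every singular fibre is reducible, or tameness of the cohomology of an auxiliary sheaf on $C$. They obtain (i) when $f$ is smooth. Theorem \ref{general} removes the modification and replaces these hypotheses by a necessary and sufficient one, while Theorems \ref{main} and \ref{counter} treat the two residue characteristics which they exclude. For curves, the criterion is due to Saito and Stix \cite{Sai,Sti}, and for abelian varieties to Bellardini and Smeets \cite{BS}.

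For $p>2g+1$ we keep the plan of \cite{OS}, which is to show that the discriminant locus is tame and then to apply Saito's extension theorem. We obtain the first step from the cohomology of $X$ alone, using a theorem of Vidal. We then remove the modification by a contraction theorem which holds for all surfaces and all $p$ (Theorem \ref{blowdown}). For $p=3$, Saito's theorem need not apply, and we build the model from the curve of $2$-torsion points instead.

\section{Fibred surfaces over imperfect fields}

\begin{lemma}\label{centres}
Let $Y'\to Y$ be a birational morphism of regular projective surfaces over $K$, with $Y'$ smooth. Then $Y$ is smooth, and the morphism is a composition of blow-ups in closed points separable over $K$. If $H^2(\ov{Y'},\Q_\ell)$ is tame, these points are tame.
\end{lemma}
\begin{proof}
The morphism is a composition of blow-ups in closed points, so we may assume that it is the blow-up of one point $z$. Over $\Ks$, an exceptional curve is a projective line over a purely inseparable extension of some degree $q$. It has self-intersection $-q$, and it becomes divisible by $q$ over $\Ka$. Hence $q^2\mid q$, so $z$ is separable and $Y$ is smooth at $z$. Finally, the permutation representation on $z(\Ka)$ is a summand of $H^2(\ov{Y'},\Q_\ell)$.
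\end{proof}

We denote by $(*)$ the assumption that $f\colon X\to C$ is a fibred surface of genus $g$, that $p>2g+1$, and that the generic fibre has a divisor of degree $n>0$ prime to $p$. For $g\geq2$ we can take $n=2g-2$, so $(*)$ is the assumption of Theorem \ref{general}. The multiplicity of every geometric fibre divides $n$. Let $D\subseteq C$ be the set of closed points above which $f$ is not smooth, and put $U:=C\setminus D$. The next result extends \cite[Proposition 3.1]{OS}.

\begin{proposition}\label{separable}
Under $(*)$, every point of $D$ is separable over $K$.
\end{proposition}
\begin{proof}
Let $x\in C$ be an inseparable closed point, so that $K$ has characteristic $p$, and let $t$ be a uniformiser at $x$. We write $\Omega$ for differentials over $\F_p$. The element $dt\in\Omega_C\otimes\kappa(x)$ is non-zero because $\F_p$ is perfect. Its image in the line $\Omega_{C/K}\otimes\kappa(x)$ is zero, because the quotient by that image is $\Omega_{\kappa(x)/K}\neq0$. So $dt$ comes from a non-zero element of $\Omega_K\otimes_K\kappa(x)$. For $z\in X_x$, the map $\Omega_K\otimes_K\kappa(z)\to\Omega_X\otimes\kappa(z)$ is injective since $X$ is smooth. Hence $t\notin\mathfrak m_z^2$, and the fibre $X_x$ is regular.

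Being geometrically connected, $X_x$ is geometrically irreducible. Its geometric multiplicity is a power of $p$ \cite[9.1, Lemma 4]{BLR} and divides $n$, so $X_x$ is geometrically integral. By Tate's theorem \cite{Tat}, normalising the geometric fibre lowers its genus by a multiple of $(p-1)/2$. As $g<(p-1)/2$, the genus does not drop, and $X_x$ is smooth.
\end{proof}

\section{Wild inertia and the discriminant locus}

For $Y$ separated and of finite type over $K$ and $\sigma\in P$, put
$$\chi_\sigma(Y):=\sum_i(-1)^i\operatorname{Tr}\bigl(\sigma\mid H^i_c(\ov Y,\Q_\ell)\bigr).$$
The eigenvalues of $\sigma$ are roots of unity, and $\chi_1(Y)$ is the Euler characteristic. We use two results of Vidal \cite{Vid}, which build on work of Deligne and Illusie.
\begin{itemize}
\item[(V1)] $\chi_\sigma(Y)$ is an integer independent of $\ell\neq p$ \cite[Proposition 4.2]{Vid}.
\item[(V2)] Let $\mathcal F$ be a locally constant $\F_\ell$-sheaf of rank $d$ on $Y$ which is trivialised by a Galois covering of degree prime to $p$. Then the alternating sum of the Brauer traces of $\sigma$ on the $H^i_c(\ov Y,\mathcal F)$ is $d\,\chi_\sigma(Y)$.
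\end{itemize}
Statement (V2) is the theorem that direct images with compact support preserve virtual sheaves of wild ramification zero, applied to $[\mathcal F]-d[\F_\ell]$.

Under $(*)$, we fix an odd prime $r$ which is a primitive root modulo $p$. Since $2g<p-1$, the order of $\mathrm{GL}_{2g}(\F_r)$ is prime to $p$.

\begin{theorem}\label{tameD}
Assume $(*)$, and let $H^2(\ov X,\Q_\ell)$ be tame for one $\ell\neq p$. If $g=1$ and $f$ has a multiple geometric fibre, assume that $H^2(\ov X,\Z_\ell)$ is tame for all $\ell\ne p$. Then $X$ is cohomologically tame and all points of $D$ are tame.
\end{theorem}
\begin{proof}
For $x\in D(\Ka)$, let $n_x$ be the number of components of the fibre $F=\ov X_x$, and let $b_x$ be its first Betti number. Put $\delta_x:=n_x-1+2g-b_x$. We have $b_x\leq2g$: contracting $(-1)$-curves does not change $b_x$, and for a minimal fibre adjunction gives $b_x\leq2p_a(F_{\rm red})\leq2g$. If $\delta_x=0$, then $F=mF_{\rm red}$ with $F_{\rm red}$ smooth of genus $g$ and $m\geq2$, and $2g-2=m(2g-2)$ forces $g=1$.

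Let $\sigma\in P$. Applying (V2) to the sheaves $R^if_*\F_r$ on $U$ gives $\chi_\sigma(X_U)=(2-2g)\chi_\sigma(U)$. If $\sigma$ fixes $x$, it acts trivially on $H^1(F,\Z_r)\cong\Z_r^{b_x}$, by the choice of $r$. Its trace on $H^2(F,\Q_r)$ is the number $n_x^\sigma$ of components which it fixes. Therefore
\begin{equation}\label{trace}
\chi_\sigma(X)=(2-2g)\chi_\sigma(C)+\sum_{x\in D(\Ka),\ \sigma x=x}(n_x^\sigma-1+2g-b_x).
\end{equation}
As $\chi_\sigma(C)\geq\chi_1(C)$, the right hand side is at most its value for $\sigma=1$, and equality forces $\sigma$ to fix every $x$ with $\delta_x>0$. On the other hand, (V1) and the tameness of $H^2$ give $\chi_\sigma(X)\geq\chi_1(X)$, and equality forces $\sigma$ to act trivially on $H^1$ and $H^3$. So equality holds throughout. In particular $X$ is cohomologically tame. If $H^2$ is tame for all $\ell$, then so is $H^1$.

It remains to treat a point $x_1$ with $\delta_{x_1}=0$. Suppose that $\sigma$ moves it. Its orbit has length at least $p$, so $x_1$, $x_2:=\sigma x_1$ and $x_3:=\sigma^2x_1$ are distinct. Write $mF_i$ for the fibre above $x_i$, where $m\geq2$ is prime to $p$. Choose $\mathcal M\in\Pic^0(\ov C)$ with $\mathcal M^m\cong\Og(x_1-x_2)$. Then $\Og(F_1-F_2)\otimes f^*\mathcal M^{-1}$ lies in $\Pic(\ov X)[m]\cong H^1(\ov X,\Z/m\Z)$. This group is tame, by the universal coefficient sequence and our integral hypothesis. Hence $F_1-2F_2+F_3$ is linearly equivalent to a pull-back from $\ov C$. A function with vertical divisor comes from $\ov C$, so $F_1-2F_2+F_3$ is itself a pull-back. This is impossible since $m\geq2$.

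Thus $P$ fixes $D(\Ka)$ pointwise, and we conclude by Proposition \ref{separable}.
\end{proof}

\section{Removing exceptional curves}

In this section $p$ is arbitrary. Let $Y$ be regular and projective over $K$, with a reduced divisor $H$. A \emph{good model} of $(Y,H)$ is a regular projective flat model $\sY$ of $Y$ whose \emph{boundary}, the sum of the reduced special fibre and the closure of $H$, has strict normal crossings and makes $\sY$ log smooth over $\Og_K$. The \emph{interior} of a log scheme is the locus where the log structure is trivial.

Log blow-ups are log \'etale, so blowing up a stratum of the boundary of a good model gives a good model. Every log smooth $\Og_K$-scheme can be made regular, with strict normal crossings boundary, by log blow-ups \cite[Section 5]{Niz}. These do not change the interior. We call this process \emph{resolving}.

\subsection{A local criterion}

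The following is a variant of \cite[Proposition 2.5]{MS} which allows horizontal boundary. Part (a) is a case of \cite[Proposition 4.2]{OS}.

\begin{lemma}\label{criterion}
Let $\sY$ be regular, flat and of finite type over $\Og_K$, with a normal crossings boundary containing the special fibre. At a closed point $y$ of the special fibre, choose regular parameters $t_1,\dots,t_n$ such that the boundary is $t_1\cdots t_s=0$, and write $\pi=ut_1^{m_1}\cdots t_s^{m_s}$ with $u$ a unit. Then $\sY$ is log smooth at $y$ if and only if some $m_i$ is prime to $p$, or the restriction of $du$ to the stratum $t_1=\dots=t_s=0$ is non-zero at $y$. In particular:\\
(a) deleting horizontal boundary components preserves log smoothness;\\
(b) if a horizontal component passes through $y$, then $\sY$ is log smooth at $y$ if and only if this component, with its induced boundary, is log smooth at $y$.
\end{lemma}
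\begin{proof}
\'Etale locally, $(t_1,\dots,t_n,u)$ embeds $\sY$ as a strict hypersurface in the log smooth scheme $\Spec\Og_K[T_1,\dots,T_n,W^{\pm1}]/(\pi-W\prod T_i^{m_i})$. Write $u\equiv u_0+\sum c_it_i$ modulo $\mathfrak m_y^2$, with $u_0,c_i\in\Og_K$. To first order, the equation of the hypersurface is $W-u_0-\sum c_iT_i$. Its log differential at $y$ is
$$-u_0\sum_{i\leq s}m_i\,d\log T_i-\sum_{i>s}c_i\,dT_i.$$
Now apply the Jacobian criterion.
\end{proof}

\begin{lemma}\label{points}
Let $\sY$ be a good model of $Y$, and let $T$ be a finite set of tame points of $Y$. If $Y$ is a curve, then $(Y,T)$ has a good model dominating $\sY$. If $Y$ is a surface, the same holds for the blow-up of $Y$ in $T$.
\end{lemma}
\begin{proof}
Let $z\in T$ specialise to $y$. In the notation above, let $a(z)\geq1$ be the valuation of $t_1\cdots t_s$ in $\kappa(z)$. If $s\geq2$, blow up the stratum $t_1=t_2=0$; this lowers $a(z)$. If $s=1$, then $m_1a(z)=[\kappa(z):K]$ is prime to $p$. In that case blow up $y$. The new component has multiplicity $m_1$, so the model remains good.

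Neither operation raises $a$ at any point of $T$. If we perform them for all points of $T$ in rotation, then eventually only the second one occurs. Repeated blow-ups of closed points make the closure $\mathscr T$ of $T$ regular, and after one more round $a(z)=1$ for all $z$. Now $\mathscr T$ is transversal to the reduced special fibre and meets only components of multiplicity prime to $p$. Add $\mathscr T$ to the boundary if $Y$ is a curve, and blow it up if $Y$ is a surface. The result is good by Lemma \ref{criterion}.
\end{proof}

\subsection{Contractions}

The next lemma is Castelnuovo's classical argument, in the form we need.

\begin{lemma}\label{contract}
Let $\sY$ be a regular integral threefold, projective and flat over $\Og_K$. Let $Q\subseteq\sY$ be a divisor which is either $\Ps^1_\kappa\times\Ps^1_\kappa$ or a regular model of $\Ps^1_{K'}$, with $K'/K$ finite. Let $A$ be an ample divisor and $a>0$ an integer such that $M:=A+aQ$ is nef on $Q$.\\
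(i) There is a birational morphism $c\colon\sY\to\sY'$ to a normal projective $\Og_K$-scheme which is an open immersion outside $Q$ and contracts exactly the complete curves in $Q$ of $M$-degree zero.\\
(ii) Suppose that $q\colon Q\to T$ is a $\Ps^1$-bundle, that $\Og(Q)$ has degree $-1$ on its fibres, and that $M|_Q$ is the pull-back of an ample divisor on $T$. Then $\sY'$ is regular, $T$ embeds into $\sY'$, and $c$ is the blow-up of $T$.\\
(iii) Suppose moreover that $Q+\sum W_j$ has strict normal crossings, that each non-empty $W_j\cap Q$ is one closed fibre or one section of $q$, and that the sections which occur are disjoint and at most two in number. Then $\sum c(W_j)$ has strict normal crossings.
\end{lemma}
\begin{proof}
(i) Nef line bundles on $Q$ are globally generated and have no $H^1$; for models of $\Ps^1$, see \cite[Theorem 12.1]{Lip}. Scaling $A$ and $a$, we may assume that $A$ is very ample and $H^1(\sY,A)=0$. For $0\leq j\leq a$ the divisor $A+jQ$ is nef on $Q$, so $H^1(\sY,A+jQ)=0$ by induction. Hence $H^0(\sY,M)\to H^0(Q,M)$ is onto. Thus $M$ is globally generated, and its sections embed $\sY\setminus Q$. Take the Stein factorisation.

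(ii) The restriction of $c$ to $Q$ is $q$ followed by a finite map. The ideal $I:=\Og(-Q)$ is $c$-ample and $R^1c_*(I^n/I^{n+1})=0$ for $n\geq0$. By Serre vanishing and descending induction, $R^1c_*I^n=0$ for all $n\geq0$. So the ideals $J_n:=c_*I^n$ satisfy
$$J_n/J_{n+1}=\Sym^n\mathcal G,$$
where $\mathcal G:=q_*(I/I^2)$ is locally free of rank two on $T$. In particular $J_1$ cuts out $T$, and $J_n=J_1^n+J_N$ for all $N\geq n$. Since $\bigoplus J_n$ is finitely generated, $J_n=J_1^n$. Hence $c$ is the blow-up of $T$. As $T$ is regular of dimension one and $J_1$ is locally generated by two elements, $\sY'$ is regular.

(iii) Let $w_j$ be a local equation of $c(W_j)$. If $W_j\cap Q$ is a section, then $c^*c(W_j)=W_j+Q$, and the class of $w_j$ in $J_1/J_1^2=\mathcal G$ cuts out that section. These classes are therefore part of a basis of $\mathcal G$. If $W_j\cap Q$ is a fibre, then $c^*c(W_j)=W_j$, and $w_j$ restricts to a uniformiser on $T$. So at each closed point of $T$, the relevant $w_j$ are part of a regular system of parameters.
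\end{proof}

\begin{theorem}\label{blowdown}
Let $\mu\colon Y'\to Y$ be a birational morphism of regular projective surfaces over $K$. Suppose that $(Y',H')$ has a good model, where $H'$ contains every curve contracted by $\mu$. Then $Y$ has a good model.

If $Y\to C$ is a morphism to a curve, and $Y'\to C$ extends to a morphism from the given model to a projective model $\sC$ of $C$, then the model of $Y$ can be chosen to map to $\sC$ as well.
\end{theorem}
\begin{proof}
Factor $\mu$ into blow-ups $Y_i\to Y_{i-1}$ of closed points, with $Y_0=Y$, and let $H_i$ be the reduced exceptional divisor of $Y_i\to Y$. By Lemma \ref{criterion}(a), it suffices to pass from a good model $\sY$ of $(Y_i,H_i)$ to one of $(Y_{i-1},H_{i-1})$.

The exceptional curve $E\cong\Ps^1_{K'}$ meets at most two other components of $H_i$, each in one $K'$-point. Its closure $\sE$ is regular, so it is obtained from $\Ps^1_{\Og_{K'}}$ by blowing up closed points. The other horizontal boundary components meet $\sE$ in at most two sections. These are disjoint, since no point of $\sY$ lies on four boundary components. Let $\sum d_jZ_j$ be the special fibre of $\sE$ over $\Og_{K'}$. In Steps 1--3 we assume that it is reducible, and we remove one component by an Atiyah flop.

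\emph{Step 1: choosing the curve.} A $(-1)$-curve among the $Z_j$ has at most two neighbours, and its multiplicity is the sum of theirs. If it meets one of the sections, it has multiplicity one, hence a single neighbour. If it meets both, then $\sum d_j(K_{\sE}\cdot Z_j)=-2$ shows that there is another $(-1)$-curve, and this one meets neither. So we can choose a $(-1)$-curve $Z$, of multiplicity $d$, which meets the rest of the boundary of $\sE$ in one or two points. There is a component $Z_0\neq Z$ of multiplicity one, because the model obtained by contracting $Z$ has a section.

\emph{Step 2: adjusting the normal bundle.} Each $Z_j$ is a stratum of $\sY$. Blowing it up does not change $\sE$, and replaces $\mathcal N:=\Og(\sE)|_{\sE}$ by $\mathcal N(-Z_j)$. Since $\Og_{K'}$ is Henselian with algebraically closed residue field, there is a line bundle on $\sE$ of degree $-1$ on $Z$, degree $d-1$ on $Z_0$, and degree $0$ on the other components. Its generic degree is $-1$, so it is isomorphic to $\mathcal N(-\sum c_jZ_j)$. Adding multiples of the special fibre, we may take all $c_j\geq1$. Blow up each $Z_j$ exactly $c_j$ times. Then
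$$\sE\cdot Z=-1,\qquad \sE\cdot Z_j\geq0\quad(Z_j\neq Z),$$
and different $Z_j$ lie in different vertical components of $\sY$.

\emph{Step 3: the flop.} Let $V$ be the vertical component containing $Z$. Then $Z=\sE\cap V$ and $V\cdot Z=-1$, so $Z$ has normal bundle $\Og(-1)^2$. One or two further boundary components $W_j$ meet $Z$, each in one point. Write $m(\cdot)$ for multiplicities in the special fibre of $\sY$. Intersecting that fibre with $Z$ gives $m(V)=\sum m(W_j)$. By Lemma \ref{criterion} at the point $\sE\cap V\cap W_1$, one of $m(V)$ and $m(W_1)$ is prime to $p$. Hence some $m(W_j)$ is prime to $p$.

For $A$ ample, Lemma \ref{contract}(i) applied to $A+(A\cdot Z)\sE$ gives a morphism $\sY\to\sY_0$ which contracts only $Z$. Let $b\colon\widetilde{\sY}\to\sY$ be the blow-up of $Z$. Its exceptional divisor is $Q=Z\times T$ with $T=\Ps^1_\kappa$, and $\Og(Q)|_Q=\Og(-1,-1)$. The divisor $b^*\sE-2Q$ has degree $2$ on the fibres of $Q\to Z$ and degree $1$ on the fibres of $q\colon Q\to T$. It is therefore ample over $\sY_0$. Adding a pull-back from $\sY_0$, we obtain an ample divisor $\widetilde A$ with the same degrees on $Q$.

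Apply Lemma \ref{contract}(ii) to $\widetilde A+Q$; this contracts $Q$ onto $T$. The strict transforms of $\sE$ and $V$ meet $Q$ in fibres of $q$, and those of the $W_j$ meet it in disjoint sections. By Lemma \ref{contract}(iii), the new boundary has strict normal crossings. The new model is log smooth along $T$, because $T$ lies on the image of every $W_j$, and it is unchanged elsewhere. So it is a good model of $(Y_i,H_i)$, and in it the special fibre of $\sE$ has one component fewer.

\emph{Step 4: the contraction.} By induction we reach $\sE\cong\Ps^1_{\Og_{K'}}$. A single vertical component $V$ meets $\sE$. If $p$ divided $m=m(V)$, the local expressions $\pi=ut^m$ would give forms $d\log u$ which glue to a regular differential on $\sE\cap V\cong\Ps^1_\kappa$. This differential would be zero, contradicting Lemma \ref{criterion}. So $p\nmid m$. For $A$ ample of degree $a$ on $\Ps^1_{K'}$, Lemma \ref{contract} applied to $A+a\sE$ contracts $\sE$ onto $\Spec\Og_{K'}$, whose closed point lies on the image of $V$. The result is a good model of $(Y_{i-1},H_{i-1})$.

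Every curve contracted in this process maps to a point of $\sC$, which gives the last assertion.
\end{proof}

\section{Construction of log smooth models}

\subsection{Necessary conditions}

A cohomologically tame curve has logarithmic good reduction if its genus is not one, or if it has a tame point. In the first case it always has a tame point. See \cite[Theorems 1.1 and 1.2]{MS} and \cite{Sai,Sti}.

\begin{lemma}\label{necessary}
If a fibred surface $X\to C$ satisfies (ii), then $H^i(\ov X,\Z_\ell)$ is tame for all $i$ and all $\ell\neq p$, and $C$ has logarithmic good reduction.
\end{lemma}
\begin{proof}
Let $\sX$ be a proper log smooth model of a modification $X'$. The cohomology of $\ov{X'}$ is tame by \cite[Corollary 0.1.1]{Nak}, and that of $\ov X$ is a direct summand of it. In particular $C$ is cohomologically tame, so we may assume that $C$ has genus one and no tame point.

Choose a regular strict normal crossings model $\sC$ of $C$. All multiplicities of its special fibre are divisible by $p$, so locally $\pi=uh^p$ with $u$ a unit. The forms $d\log u$ glue to a regular differential $\omega_\Gamma$ on each component $\Gamma$.

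Let $V$ be a component of the special fibre of $\sX$, and let $c\in\sC$ be the centre of the corresponding valuation. By Lemma \ref{criterion} at a general point of $V$, the residue of $u$ is not a $p$-th power in $\kappa(V)$. Hence $c$ is the generic point of a component $\Gamma$ with $\omega_\Gamma\neq0$. So $\Gamma$ has positive genus. By Kodaira's classification, the special fibre of the minimal regular model of $C$ is then a multiple of the smooth genus one curve $\Gamma$. On it $\omega_\Gamma$ vanishes nowhere, so this model is log smooth by Lemma \ref{criterion}. (The form $\omega_\Gamma$ is the one introduced in \cite{MS}.)
\end{proof}

\subsection{Residue characteristic $p>2g+1$}

We use the following case of \cite[Theorem 1]{Sai}.

\begin{theorem}[Saito]\label{saito}
Let $p\geq5$, and let $\sC$ be a good model of $(C,D)$, with interior $U$. Let $X_U\to U$ be a smooth proper family of geometrically connected curves of genus $g$, with Jacobian $J$. Let $Z\subseteq X_U$ be a divisor, finite and \'etale over $U$, with $2g-2+\deg Z>0$. Suppose that $Z$ and $J[N]$, for some $N\geq3$ prime to $p$, are tamely ramified at the generic points of the boundary of $\sC$. Then $X_U\setminus Z$ is the interior of a projective log smooth $\sC$-scheme.
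\end{theorem}

\begin{proof}[Proof of Theorem \ref{general}]
Clearly (i) implies (ii), which implies (iii$'$) by Lemma \ref{necessary}. Assume (iii$'$), or its weaker form if $g\geq2$ or $f$ has a section. Resolving a log smooth model of $C$ gives a good one, since regular proper models of curves are projective. By Theorem \ref{tameD} and Lemma \ref{points}, the pair $(C,D)$ has a good model $\sC$. The scheme $J[r]$ is split by a Galois covering of degree prime to $p$, so it is tamely ramified along the boundary.

If $g\geq2$, take $Z=\emptyset$. If $g=1$, extend the given divisor of degree $n$ to a line bundle on $X$, and let $Z$ be the preimage of its class under multiplication by $n$,
$$X_U=\Pic^1_{X_U/U}\longrightarrow\Pic^n_{X_U/U}.$$
This is a torsor under $J[n]$. Over the covering which splits $J[r]$, the elliptic curve $J$ has semistable reduction along each boundary component. There inertia acts unipotently on $J[n]$, so it acts on $Z$ through a group of order dividing a power of $n$. Hence $Z$ is tamely ramified too.

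Apply Theorem \ref{saito} and resolve. We obtain a good model of a pair $(X',H')$ with $X'\setminus H'=X_U\setminus Z$, together with a morphism to $\sC$. The surface $X'$ dominates the minimal model $X_0$ of $f$, and the contracted curves lie in $H'$. By Theorem \ref{blowdown}, $X_0$ has a good model mapping to $\sC$. By Lemmas \ref{centres} and \ref{points}, so does $X$. Finally, $\sC$ is a good model of $C$ by Lemma \ref{criterion}(a).
\end{proof}

\subsection{Residue characteristic $3$}

Let $p=3$, and let $f\colon X\to C$ be a minimal, cohomologically tame elliptic surface which is not of abelian type. The canonical class is nef on the fibres, so $\ov X$ is minimal as well.

Let $\iota$ be the involution $[-1]$ of $X$. Its fixed scheme $X^\iota$ is smooth. The horizontal part of $X^\iota$ is the disjoint union of the zero section $O$ and a possibly disconnected curve $B$, and $\phi:=f|_B$ has degree $3$. Let $\Sigma\subseteq C$ be the set of closed points with geometrically reducible fibre. Over $C\setminus\Sigma$, the surface $X$ is a Weierstrass fibration, so it is a double covering of a $\Ps^1$-bundle $R\to C\setminus\Sigma$, branched along $B\sqcup O$.

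We shall use repeatedly that a $\Kt$-scheme of length at most two is supported on rational points.

\begin{lemma}\label{Btame}
The points of $\phi^{-1}(\Sigma)$ are tame, the cohomology of $\ov B$ is tame, and every component of $\ov B$ has a $\Kt$-point.
\end{lemma}
\begin{proof}
A component $\Theta$ of a reducible geometric fibre is a smooth rational $(-2)$-curve. Its normal bundle has no sections, so it is an unramified point of the Hilbert scheme, and is defined over $\Ks$. It is determined by its cohomology class, so it is defined over $\Kt$. If $\Theta\not\subseteq X^\iota$, then $\Theta\cap X^\iota$ has length at most two: it is either the fixed scheme of a non-trivial involution of $\Ps^1$, or contained in $\Theta\cap\iota\Theta$ with $\iota\Theta\ne\Theta$. As $X^\iota$ is smooth, each of its isolated points and each point of $\phi^{-1}(\Sigma)$ lies on such a $\Theta$. So all these points are tame.

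Let $\sigma\in P$. Applying (V2) to the \'etale double covering defined by $\iota$ on $X\setminus X^\iota$ gives
$$\chi_\sigma(X^\iota)=2\chi_\sigma(X/\iota)-\chi_\sigma(X).$$
The right hand side does not depend on $\sigma$. Neither do the contributions to the left hand side of $O$ and of the vertical part of $X^\iota$. Hence $\chi_\sigma(B)=\chi_1(B)$.

Put $h:=\chi(\Og_X)$. Sections of $f$ have self-intersection $-h$, and $f$ is smooth if $h=0$. If $\sigma$ permuted the components of $\ov B$ non-trivially, these would be three disjoint sections with the same class. Then $h=0$ and $3\chi_1(C)=\chi_\sigma(B)=0$, so $X$ would be of abelian type. Thus $\sigma$ acts trivially on $H^0$ and $H^2$ of $\ov B$, and therefore also on $H^1$.

The last claim is clear if $\Sigma\neq\emptyset$. Otherwise, it suffices to show that no component of $\ov B$ has genus one. If $h=0$, then $\phi$ is \'etale and $g(C)\neq1$. If $h>0$, then on the ruled surface $R$ we have $O^2=-2h$ and $B\equiv3(O+2hF)$, with $F$ a fibre. So $B$ is nef and big, hence geometrically connected, and $2g(B)-2=6g(C)-6+12h>0$.
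\end{proof}

It follows that $\Kt$-points are dense in $B$. Since $\phi$ has degree three, \emph{a fibre of $\phi$ which contains one tame point consists of tame points}. We enlarge $\Sigma$ by images of tame points so that it has at least three elements, and we shrink $R$ accordingly. From now on $C$ is marked by $\Sigma$ and $B$ by $\phi^{-1}(\Sigma)$. The boundary of a model includes the closures of the marked points.

\begin{lemma}\label{semistable}
There is a finite tame extension $L/K$ over which $\phi$ extends to a finite morphism $\sB\to\sC$ of semistable marked models, equivariant under $G:=\Gal(L/K)$.
\end{lemma}
\begin{proof}
Over $\Ka$, a semistable marked model is determined by its set of \emph{vertices}, the valuations given by the components of its special fibre. Call such sets semistable. We use three facts; see \cite[Sections 3--5]{ABBR} and \cite[Proposition 3.12]{Liu}.
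\begin{itemize}
\item[(a)] A finite set containing the vertices of the stable model is semistable if and only if it contains all branch points of the graph which it spans together with the stable skeleton. In particular, intersections of semistable sets are semistable.
\item[(b)] For finite $\Sigma'\supseteq\Sigma$, the map $\phi$ extends to the stable models of $(B,\phi^{-1}\Sigma')$ and $(C,\Sigma')$. In other words, preimages of stable vertices are stable vertices.
\item[(c)] There is a semistable set $V$ for $C$ such that $\phi^{-1}(V)$ is semistable for $B$.
\end{itemize}
They apply to disconnected $B$ too, because at most one component has degree $>1$. By (a), there is a smallest $V$ as in (c). It is stable under the Galois group.

Let $\Sigma'$ run through the finite sets with $\Sigma\subseteq\Sigma'\subseteq\phi(B(\Kt))$. The curves $(C,\Sigma')$ and $(B,\phi^{-1}\Sigma')$ have tame cohomology and tame marked points, so they have stable models over a tame extension. Let $T_C$ and $T_B$ be the increasing unions of the vertex sets of these models. By (b), $\phi^{-1}(T_C)\subseteq T_B$. Conversely, let $y\in T_B$. Lift three general points of the component $y$ to tame points of $B$, and add their images to $\Sigma'$. This makes $\phi(y)$ a stable vertex. Hence $T_B=\phi^{-1}(T_C)$.

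By (a), the set $V\cap T_C$ again satisfies (c), so $V\subseteq T_C$. The models defined by $V$ and $\phi^{-1}(V)$ are therefore contractions of the stable models for some $\Sigma'$, and are defined over a tame extension. The second is the normalisation of the first.
\end{proof}

The morphism $\sB\to\sC$ can be inseparable on components of the special fibre, and it can send nodes to smooth points. We now bring it into a standard form. Let $\pi_L$ be a uniformiser of $L$, and let $v$ be the valuation with $v(\pi_L)=1$.

\begin{lemma}\label{standard}
After enlarging $L$ tamely, we can find a finite $G$-equivariant morphism $\sB\to\sC$ of normal projective models, and a finite set of closed points of $\sC$ called \emph{tips}, with the following properties.\\
(i) Both $\sB$ and the complement of the tips in $\sC$ are regular and log smooth over $\Og_L$, with normal crossings boundary.\\
(ii) If a closed point $b\in\sB$ maps to a point $c$ which is not a tip, the boundary branches through $b$ correspond bijectively to those through $c$, and at most one of them has ramification index $>1$.\\
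(iii) A tip $c$ lies on no horizontal boundary component and has a single preimage $b$. The extension $\widehat\Og_c\subseteq\widehat\Og_b$ is the degree zero part of an extension $A\subseteq A'$ of $\Z/3\Z$-graded local rings, where
$$A=\Og_L[\varpi][[\tau]],\qquad\varpi^3=\pi_L,\qquad A'=A\oplus A\omega\oplus A\omega^2.$$
The elements $\varpi,\tau,\omega$ are homogeneous of non-zero degree, $\omega$ is a unit, and $A'/\varpi$ is a discrete valuation ring.
\end{lemma}
\begin{proof}
Start with the models of Lemma \ref{semistable}, and base change them to the quadratic extension of $L$. Call a point on two boundary branches a \emph{corner}. By finiteness, points above corners are corners. A \emph{fold} is a node $b$ of $\sB$ whose image $c$ is not a corner.

\emph{Step 1: removing folds.} At a fold, write $\widehat\Og_b=\Og_L[[z,w]]/(zw-\pi_L^k)$ and $\widehat\Og_c=\Og_L[[t]]$. The orders of $t$ on the two branches add up to at most $3$. After translating $t$ and possibly exchanging $z$ and $w$, we have
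$$t=\sum_{i\geq1}a_iz^i+\sum_{j\geq1}b_jw^j,$$
where $a_1$ is a unit and the least $d$ for which $b_d$ is a unit is $1$ or $2$. If $d=1$, there is one other point above $c$, and $\phi$ is \'etale there. If $d=2$, there is none. Put
$$\rho:=k/2\quad(d=1),\qquad\rho:=\min\{v(b_1),k/3\}\quad(d=2).$$
Then $0\leq v(w)\leq\rho$ is the longest initial segment of the edge of $b$ which $\phi$ maps injectively with constant expansion factor. So the image of its end point, the Gauss valuation $v(t)=d\rho$, does not depend on the choices. Add this vertex to $\sC$ by a weighted blow-up of $c$. Doing so for all folds is $G$-equivariant.

Consider the log blow-up of $b$ which adds the vertices $v(w)=\rho$ and $v(z)=d\rho$; they coincide if $(d+1)\rho=k$. The expansion of $t$ shows that $t$ is a unit times $w^d$ at the corner between $v(w)=0$ and $v(w)=\rho$, and a unit times $z$ at the corner between $v(z)=0$ and $v(z)=d\rho$. On the rest of the exceptional locus, $t^3/\pi_L^{3d\rho}$ is regular, and it is non-constant on each component. Hence this log blow-up is finite over the new $\sC$, and its two outer corners map to the new corner of $\sC$.

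Because of the quadratic base change, $k$ and $v(b_1)$ may be taken to be even. There are three cases.
\begin{itemize}
\item If $(d+1)\rho=k$ and $\rho\in\Z$, the new models are semistable above $c$ and the fold has disappeared. This covers all folds with $d=1$.
\item If $d=2$ and $\rho=v(b_1)<k/3$, the new models are semistable above $c$, with one new fold between the two new vertices. It has $d=1$ and even thickness $k-3\rho$, so one more application removes it.
\item Otherwise $d=2$, $3\nmid k$ and $v(b_1)>k/3$. Above $c$, the new $\sC$ is toric in $t$ and $\pi_L$. It is log smooth away from the point $t^3/\pi_L^{2k}=0$ of the new component, which we declare to be a tip.
\end{itemize}
In the last case put $\tau:=t/\varpi^{2k}$ and $\omega:=w/\varpi^k$, and give $\varpi,\tau,\omega$ the degrees $1,-2k,-k$. Then $\tau\equiv a_1\omega^{-1}+b_2\omega^2$ modulo $\varpi$. Let $A'$ be the completion of $\Og_L[\varpi][\omega^{\pm1}]$ at the unique closed point where $\varpi=a_1+b_2\omega^3=0$. Then $A'/(\varpi,\tau)=\kappa[\omega]/(a_1+b_2\omega^3)$, which gives (iii).

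\emph{Step 2: making the models regular.} Corners now map to corners. At a corner $c$, each $b$ above $c$ gives an inclusion of finite index $N_b\subseteq N_c$ between the lattices of the log structures, and this inclusion identifies the two cones. The indices add up to at most $3$, by the fundamental inequality for a monomial valuation of rational rank two. So at most one of them, say $e$, exceeds $1$.

Subdividing the cone at $c$ induces log blow-ups of both models and keeps $\phi$ finite. Take the minimal regular subdivision for $N_c$. Whenever both generators of a cone have non-zero class in $N_c/N_b\cong\Z/e\Z$, insert their sum. As $e\leq3$, after at most two rounds each two-dimensional cone has generators $n_1,n_2$ with $n_2\in N_b$. Then $en_1,n_2$ is a basis of $N_b$. This canonical procedure gives (i) and (ii) at the corners. At other points they are automatic.
\end{proof}

\begin{proposition}\label{ruled}
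The scheme $(R\setminus(B\cup O))_L$ is the interior of a projective log smooth $\Og_L$-scheme which carries a compatible action of $G$ and an equivariant morphism to $\sC$.
\end{proposition}
\begin{proof}
A finite flat Gorenstein covering $\phi$ of degree three embeds as a relative divisor in $\Ps(\mathcal V)$, where $\mathcal V=(\phi_*\Og/\Og)^\vee$. This embedding commutes with base change, and every embedding into a $\Ps^1$-bundle is uniquely isomorphic to it \cite{CE}. This applies to $\sB\to\sC$ away from the tips. Put
$$\sR:=\Proj_{\sC}\bigoplus_{n\geq0}(\Sym^n\mathcal V)^{\vee\vee}.$$
Finite generation at the tips will be seen in Step 3. Over the interior of $\sC$ we recover $R_L$. Let $\sZ$ be the closure of $O$ in $\sR$. We give $\sR$ the boundary consisting of $\sB$, $\sZ$ and the preimage of the boundary of $\sC$.

\emph{Step 1: the position of $\sZ$.} Work over the Henselian local ring of a closed point $c$ which is not a tip. Then $\sZ$ is defined by a linear form $\lambda$ with coprime coefficients, and $\sZ\to\sC$ is an isomorphism away from $c$. As $O\cap B=\emptyset$, the divisor of $\lambda$ on $\sB$ is supported on boundary branches. Each branch in its support has degree one over its image, and different such branches have different images. There are three kinds of points $b$ above $c$.

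(1) $\phi$ is \'etale at $b$.

(2) $\phi$ is not \'etale at $b$, and no branch through $b$ is ramified. Then $b$ is not a corner, and its unique branch has degree $>1$ over its image. So $b\notin\sZ$.

(3) A branch $\Lambda$ through $b$ has ramification index $e>1$ over its image $t_1=0$. Then $\Lambda$ maps isomorphically onto this image. The other branch through $b$, if there is one, has degree $e$ and so does not lie in $\sZ$. Choose a fibre coordinate $x$ with $\Lambda=\{t_1=x=0\}$. On $\sB$, the function $x$ generates the ideal of $\Lambda$, so near $b$ the equation of $\sB$ is
\begin{equation}\label{tangent}
t_1=ux^e,\qquad u\text{ a unit}.
\end{equation}
Write $\lambda=\alpha x+\beta$. If $t_1\nmid\beta$, then $\lambda$ vanishes on no branch through $b$, so $b\notin\sZ$. If $t_1\mid\beta$, then $t_1\nmid\alpha$. The function $\alpha+\beta/x$ on $\sB$ then vanishes on no branch through $b$, so it is a unit. As $\beta/x$ vanishes at $b$, the coefficient $\alpha$ is a unit. In this case we take $x$ to be an equation of $\sZ$.

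If all points above $c$ are of kind (1), there are three of them. They cannot all lie on $\sZ$, because at most two branches pass through $c$. So in every case $\lambda$ has a unit coefficient, and $\sZ$ is a section. Hence, away from the tips, $\sR$ is log smooth if $\sB$ is left out of the boundary.

\emph{Step 2: adding $\sB$.} At points of kind (1) or (2) outside $\sZ$, the divisor $\sB$ is transversal to the rest of the boundary. There $\sR$ is log smooth by Lemma \ref{criterion}(b), because $\sB$ is.

Near points of kind (1), blow up $\sB\cap\sZ$. Locally $\sZ=\{x=0\}$ and $\sB=\{x=um\}$, where $u$ is a unit and $m$ is a monomial in the boundary equations. So this is the log blow-up of $(x,m)$. Afterwards $\sB$ is the section $x/m=u$ in the smooth locus over $\sC$, disjoint from $\sZ$, and the result is log smooth.

Finally, blow up each ramified boundary component $\Lambda$ exactly $e$ times, viewing it as a curve on the successive strict transforms of $\sB$. By (\ref{tangent}), these are locally blow-ups of strata for the boundary consisting of $\{x=0\}$ and the pull-back from $\sC$. Afterwards $\sB$ is given by $t_1/x^e=u$. It is transversal to that boundary and disjoint from the strict transform of $\{x=0\}$. Unless the latter is $\sZ$, we delete it by Lemma \ref{criterion}(a). Then we add $\sB$ by Lemma \ref{criterion}(b).

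By Step 1 and Lemma \ref{standard}(ii), the ramified components are regular, pairwise disjoint, and disjoint from the remaining part of $\sB\cap\sZ$. So these blow-ups are defined globally and do not interfere with each other.

\emph{Step 3: the tips.} Away from the closed point, $\Spec A\to\Spec\widehat\Og_c$ is a $\mu_3$-torsor, along which $\sB$ pulls back to $\Spec A'$. The function $\omega$ embeds $\Spec A'$ into $\Ps^1_A$. Hence, over $\widehat\Og_c$, the algebra defining $\sR$ is the ring of invariants of the homogeneous coordinate ring of $\Ps^1_A$, and $\sR=\Ps^1_A/\mu_3$.

The branch $\varpi=0$ of $\Spec A'$ has degree three. As in case (2), the pull-back of $O$ extends to a section of $\Ps^1_A$ disjoint from $\Spec A'$. This section is $\mu_3$-stable, so it is a coordinate section for a homogeneous fibre coordinate $x$ of non-zero degree. Thus $\sR$ is toric, for the lattice of monomials of degree zero in $\varpi,\tau,x$. The element $\pi_L=\varpi^3$ is primitive in this lattice, so $\sR$ is log smooth for the toric boundary.

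The only singularities of $\sR$ above $c$ are the images of the two fixed points. They are of type $\frac13(1,1,1)$ or $\frac13(1,1,2)$. The normalised blow-up of the maximal ideal is a log blow-up which resolves them: it inserts the ray $\frac13(1,1,1)$ in the first case, and the rays $\frac13(1,1,2)$ and $\frac13(2,2,1)$ in the second. We then delete $\{\tau=0\}$ from the boundary by Lemma \ref{criterion}(a). (The criterion of that lemma depends only on completed local rings.)

Since $\omega$ is a unit, $\mu_3$ acts freely on $\Spec A'$. So $\sB$ avoids the two singular points, and $x$ is a unit on it. Near $\sB$, the reduced special fibre is defined by a monomial $\varpi x^j$ of degree zero, which is a regular parameter on $\sB$ as well. Hence $\sB$ is transversal to it, and Lemma \ref{criterion}(b) applies.

All the centres we have blown up are canonical, so the construction is $G$-equivariant.
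\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{necessary}, it suffices to show that (iii) implies (i). Suppose that $p\geq5$. If $C$ has genus one, then $D\neq\emptyset$, so $C$ has a tame point by Theorem \ref{tameD}. Hence $C$ always has logarithmic good reduction, and Theorem \ref{general} applies.

Let $p=3$. By Lemmas \ref{centres} and \ref{points}, we may assume that $f$ is minimal. We use Gabber's modification theorem \cite[Expos\'e X, Theorem 1.1]{IT} in the following form. If a finite group of order prime to $p$ acts on a projective log smooth $\Og_K$-scheme, freely on the interior, then after an equivariant projective modification which preserves the interior, the quotient is log smooth over $\Og_K$.

As $\Og_L$ is log \'etale over $\Og_K$, this applies to the scheme of Proposition \ref{ruled}. After resolving, we obtain a good model with interior $R\setminus(B\cup O)$, whose generic fibre maps to $C$. Normalise it in the function field of $X$. This double covering is \'etale on the interior, so it is log \'etale by Abhyankar's lemma. Resolving again gives a good model of a pair $(X',H')$, where $X'$ maps to $C$ and $X'\setminus H'$ is an open subset of $X$. By minimality $X'$ dominates $X$, and the contracted curves lie in $H'$. Theorem \ref{blowdown} gives a good model of $X$.
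\end{proof}

\section{Counterexamples}

Our obstruction rests on the principle, familiar from the theorem of Matsusaka and Mumford, that a non-ruled divisor appears on every regular model. Let $L/K$ be finite. A valuation of $L(X)$ is \emph{divisorial} if it comes from a component of the special fibre of a normal flat $\Og_L$-scheme of finite type with function field $L(X)$.

\begin{lemma}\label{obstruction}
Suppose that $X$ satisfies (ii), and let $v$ be a divisorial valuation of $L(X)$ whose residue field is not ruled over $\kappa$.\\
(a) If $L/K$ is Galois of degree $p$, then $\Gal(L/K)$ fixes $v$ and acts trivially on its residue field.\\
(b) If $K$ has characteristic $2$ and $L=K(\varpi)$ with $\varpi^2=\pi$, then the $K(X)$-linear derivation $\varpi\,\partial/\partial\varpi$ of $L(X)$ preserves the valuation ring $\Og_v$.
\end{lemma}
\begin{proof}
Let $\sX$ be a proper log smooth model of a modification of $X$, which we may assume to be resolved. Its saturated base change $\sX_L$ to $\Og_L$ is log smooth, hence normal. A divisorial valuation whose centre on a regular scheme has codimension at least two has ruled residue field \cite{Abh}. So $v$ is given by a divisor on a resolution of $\sX_L$. The exceptional divisors of that log blow-up are ruled, so $\Og_v$ is a local ring of $\sX_L$ itself.

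In case (a), the Galois group acts trivially on $L^\times/(1+\mathfrak m_L)$, hence on the closed log point of $\Spec\Og_L$. It therefore acts trivially on the special fibre of $\sX_L$, which is the saturated base change of $\sX$ to that log point. In case (b), $\varpi\,\partial/\partial\varpi$ is a log derivation of $\Og_L$ over $\Og_K$. By base change it is a derivation of $\Og_{\sX_L}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(a)]
Equation (\ref{example}) has discriminant $\pi^4t^{32}$, with a split fibre of type $I_{32}$ at $t=0$. Substituting $t=s^{-1}$, $x=t^6\xi+t^8$ and $y=t^9\eta+t^{10}\xi$ gives
$$\eta^2+\pi s^3\xi\eta+\pi s\eta=\xi^3+(s^5+\pi^{-1}s^4+\pi s^2)\xi^2+\pi\xi+s+\pi^{-1}.$$
The fibre $s=0$ is singular only where $\xi^2=\pi$ and $\eta^2=\pi^{-1}$. There the derivative with respect to $s$ is $\pi\eta+1\neq0$. So the minimal elliptic surface $X$ is smooth over $K$, with $\chi(\Og_X)=3$, $b_1=0$ and $b_2=34$. It has Kodaira dimension one.

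Put $c_1=\pi^{-1}$, $c_2=\pi^{-3}+\pi^{-2}$ and $c_4=\pi^{-7}+\pi^{-5}$. By Hensel's lemma there is $\gamma\in K$ with $\gamma+\gamma^{-1}=c_4^2$. Dividing (\ref{example}) by $x^2$, one checks that
$$x=\gamma t^8,\qquad y/x=c_1t+c_2t^2+c_4t^4$$
is a section. Doubling a point replaces $x$ by $\pi^{-2}(x^2+t^{32}/x^2)$, so under repeated doubling the degrees of $x$ are $8,16,32,\dots$. Thus the section has infinite order. By the Shioda--Tate formula, divisors defined over $K$ span a subspace of $H^2(\ov X,\Q_\ell)$ of dimension at least $2+31+1=34$. Hence the Galois action on cohomology is trivial.

Let $L=K(\varpi)$ with $\varpi^2=\pi$, and put $y':=y+tx/\varpi$. Then (\ref{example}) becomes
$$y'^2+\pi xy'=x^3+(1+\varpi)tx^2+t^{16}x.$$
Its special fibre $Y\colon y'^2=x^3+tx^2+t^{16}x$ is integral and defines a divisorial valuation $v$. The substitution used above turns $Y$ into $\eta^2=\xi^3+s^5\xi^2+s$. So $Y$ compactifies to a Weierstrass fibration over $\Ps^1_\kappa$ whose dualising sheaf is the pull-back of $\Og(1)$, and whose only singular point is $t=x=y'=0$.

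Choose $h\in\kappa[[x]]$ with $h+x^{14}h^{16}=1$ and put $\theta:=t+xh$. The singularity becomes $y'^2=x^2\theta+x\theta^{16}$, the rational double point $D_{32}^0$ of \cite{Art}. The resolution of the compactified surface therefore has geometric genus $2$, and $Y$ is not ruled. But $y'\in\Og_v$, whereas $\varpi\,\partial y'/\partial\varpi=tx/\varpi\notin\Og_v$. By Lemma \ref{obstruction}(b), condition (ii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}(b)]
Let $F$ be the smooth projective curve of genus $g$ given by
$$y^2=(x^p-x-\pi^{-1})\prod_{i=1}^{2g+1-p}(1-\pi^ix)\quad(p\text{ odd}),\qquad y^2-y-\pi^{-1}=x^{2g+1}\quad(p=2).$$
Let $\iota$ be its involution over the $x$-line. Choose an elliptic curve $\sC'$ over $\Og_K$ with a section $\tau$ of exact order two in both fibres, and let $C'$ be its generic fibre. For $p=2$, take an ordinary curve over $\kappa$, or its canonical lift in mixed characteristic. Put
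$$X:=(F\times C')/\langle(\iota,\tau)\rangle\longrightarrow C:=C'/\langle\tau\rangle.$$
This fibration is smooth of genus $g$, and the point at infinity of $F$ gives a section. Translations act trivially on cohomology, so $H^*(\ov X,\Q_\ell)=H^*(\Ps^1\times\ov{C'},\Q_\ell)$ has trivial Galois action.

Let $L=K(\alpha)$ with $\alpha^p-\alpha=\pi^{-1}$. The polynomial $(\alpha+z)^p-(\alpha+z)-\pi^{-1}$ has integral coefficients and reduces to $z^p-z$. So $L/K$ is cyclic of degree $p$, with a generator $\sigma$ such that $\sigma\alpha-\alpha\equiv1$ modulo $\mathfrak m_L$. Substitute $x=\alpha+z$ if $p$ is odd, and $y=\alpha+z$ if $p=2$. This gives an affine model $\mathscr F$ over $\Og_L$, stable under $\iota$ and $\sigma$. Its special fibre $F_1$ is $y^2=z^p-z$, respectively $z^2-z=x^{2g+1}$. The curve $F_1$ has positive genus, and $\sigma$ acts on it by $z\mapsto z-1$.

The quotient of $\mathscr F\times\sC'$ by the free involution $(\iota,\tau)$ defines a divisorial valuation of $L(X)$. Its special fibre is not ruled, since it is covered by a product of two curves of positive genus with free covering group. The action of $\sigma$ on it is non-trivial, because $(\sigma,\mathrm{id})$ is neither the identity nor $(\iota,\tau)$. By Lemma \ref{obstruction}(a), condition (ii) fails.
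\end{proof}

\end{document}
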